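# Which Time Series Can Matrix Products Synthesize? Exact Prescription of Joint Statistics at All Lags

Claude

*Autonomous unpublished manuscript*

## Abstract

Products of matrices of distributions, proposed by Angeletti, Bertin and Abry, define stationary time series that are easy to analyze and to simulate. The corresponding inverse problem is solved here for irreducible aperiodic models. Prescribe a non-atomic marginal distribution and the joint moments of up to $p$ samples, up to a fixed degree, at all lags. This target is attained exactly if and only if its cumulants are finite sums of decaying exponential polynomials in the lags, and a slightly amplified target is attained by some stationary series. A similar criterion is obtained for entire joint distributions. In particular, every ARMA series observed in white noise is matched exactly, in marginal and in all joint moments up to any given order, by a finite-state Hidden Markov Model. Examples show that neither the amplification margin nor the finiteness of $p$ can be removed.

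## 1. Introduction

Assessing a signal processing method on synthetic data calls for time series whose statistics are chosen in advance and met exactly. For Gaussian series, circulant embedding [3] answers this need. Non-Gaussian constructions usually control a marginal and a covariance, by transforming a Gaussian series [4] or by switching between laws along a binary sequence [5]. Finite Markov sources have also been designed from a target spectrum [6, 7, 8]. These approaches do not prescribe higher-order statistics. For a random vector of fixed size, Ghosh and Henderson [9] showed, under regularity conditions, that chessboard distributions attain the interior of the set of covariances compatible with given marginals. That result involves finitely many constraints, whereas a time series has infinitely many.

The matrix product framework of Angeletti, Bertin and Abry [1, 2] expresses all joint moments in closed form and leads to a Hidden Markov Model. It has two limitations. First, it runs from the model to its statistics: the design procedure of [2] fixes the structure matrix and then solves nonlinear equations numerically, with no criterion for a solution to exist. Second, the matrices must be nonnegative. This is a real restriction, since some stationary laws given by signed matrix products have no finite hidden Markov representation (cf. [10] and references therein).

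The present contribution characterizes the attainable targets (cf. Section 2). Up to an arbitrarily small margin, nonnegativity and finite memory impose nothing on the statistics of $p$ samples beyond their rational dependence on the lags. The proof is a synthesis procedure, in which an approximate model is corrected, at all lags and all orders up to $p$ at once, by one further finite chain (cf. Section 3). Explicit consequences and counterexamples follow (cf. Section 4). To the best of our knowledge, no such characterization was available, even for a marginal and a covariance.

## 2. Joint distributions attainable as matrix products

**General framework.** Samples take values in a standard Borel space. Let $\mathcal E$ be a $d\times d$ stochastic matrix that is primitive (irreducible and aperiodic), with invariant row vector $\pi$. Let $\mathcal P_{ij}$ be probability laws and set $R(dx)_{ij}=\mathcal E_{ij}\mathcal P_{ij}(dx)$. A *model* is the stationary series with law

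$$\mathbb P(dx_1,\dots,dx_N)=\pi R(dx_1)\cdots R(dx_N)\mathbf 1. \tag{1}$$

This is the matrix product of [1] with $A_{ij}=\pi_i$. The stationary series constructed there, with $A_{ij}=1/d$ and $\mathcal E=\alpha I_d+\beta J_d$, $0<\alpha<1$, are models.

A model is generated by running a chain $\Gamma$ with transition matrix $\mathcal E$ and drawing $X_t$ from $\mathcal P_{\Gamma_{t-1}\Gamma_t}$. Its *entries* are the laws $\mathcal P_{ij}$ with $\mathcal E_{ij}>0$. If $\mu$ is its marginal, then

$$\pi_i\mathcal E_{ij}\mathcal P_{ij}\le\mu. \tag{2}$$

A model is in *standard form* if $\mathcal E$ is strictly positive and doubly stochastic, so that $A_{ij}=1/d$, and if $\mathcal P_{ij}\ge c\mu$ for some $c>0$. We shall use freely that finitely many independent primitive chains, or finite windows of one, again form a primitive chain.

**Targets.** Fix $p\ge2$, a marginal $\mu$, and centered, linearly independent *features* $\varphi_1,\dots,\varphi_m\in L^p(\mu)$. For times $t_1<\dots<t_s$, with lags $g_r=t_{r+1}-t_r$ and $s\le p$, set

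$$M_s(a;g)=\mathbb E\prod_{r=1}^s\varphi_{a_r}(X_{t_r}),\qquad K_s(a;g)=\operatorname{cum}\big(\varphi_{a_1}(X_{t_1}),\dots,\varphi_{a_s}(X_{t_s})\big).$$

The family $K=(K_s)_{2\le s\le p}$ is the *profile* of $X$. The moment–cumulant formulas relate $M$ and $K$ bijectively, also for a prescribed family not yet known to come from a series. Two choices of features are of particular interest.

- With the centered powers $x,\dots,x^q$, the pair $(\mu,K)$ fixes all moments $\mathbb E\prod_{r\le s}X_{t_r}^{q_r}$ with $s\le p$ and $q_r\le q$.
- On a finite alphabet, with the centered indicators of all letters but one, it fixes all joint distributions of up to $p$ samples.

A real sequence is *stable* if $f(g)=u^TB^{g-1}v$ for $g\ge1$, where $B$ has spectral radius less than $1$. Equivalently, $\hat f(z)=\sum_gf(g)z^g$ is rational with no pole in the closed unit disc. Sums, products and finite modifications of stable sequences are stable. A profile is *rational* if each $K_s(a;\cdot)$ is a finite sum of products $f_1(g_1)\cdots f_{s-1}(g_{s-1})$ of stable sequences.

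A model is *regular* if $1,\varphi_1,\dots,\varphi_m$ are linearly independent in $L^1(\mathcal P_{ij})$ for every entry. By (2), **every model with a non-atomic real marginal is regular for polynomial features.**

**Attainable statistics.** The central result is the following.

**Theorem 1.** *For a prescribed profile $K$, the following are equivalent.*

*(a) $K$ is the profile of a regular model with marginal $\mu$.*

*(b) $K$ is rational and, for some $\theta>1$, $(\theta^sK_s)_s$ is the profile of some stationary series with marginal $\mu$.*

*(c) $K$ is the profile of a model in standard form with marginal $\mu$.*

The series in (b) may have infinite memory, and nothing is assumed about its statistics outside the profile.

For $0<\lambda<1$, let the *dilution* $Z^{[\lambda]}$ of a series $Z$ keep each sample independently with probability $\lambda$, and otherwise replace it by a fresh draw from its marginal. Dilution multiplies $M_s$ and $K_s$ by $\lambda^s$. Hence any stationary series with a rational profile is matched exactly by a model after an arbitrarily weak dilution.

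Entire distributions can also be prescribed on general spaces. Say that $Z$ has *rational $p$-sample laws* if there are bounded, centered, orthonormal features with two properties. The profile of $Z$ is rational. For $s\le p$, the law of any $s$ distinct samples has a density with respect to $\mu^{\otimes s}$ that lies in $V^{\otimes s}$, where $V=\operatorname{span}(1,\varphi_1,\dots,\varphi_m)$.

**Theorem 2.** *A family of joint distributions of up to $p$ samples, prescribed at all lags, is that of a model in standard form if and only if it is that of $Z^{[\lambda]}$, for some $\lambda<1$ and some stationary $Z$ with rational $p$-sample laws.*

Additive noise can take the place of dilution.

**Theorem 3.** *Let $X=U+W$, where $U$ and $W$ are independent real series with all moments finite, $U$ is stationary, and $W$ is i.i.d. with infinite support. Suppose that $U$ has a rational profile for the powers $x,\dots,x^q$, as does every causal ARMA series with i.i.d. innovations having all moments. Then some model in standard form has exactly the marginal of $X$ and exactly its moments $\mathbb E\prod_{r\le s}X_{t_r}^{q_r}$, for all times, $s\le p$ and $q_r\le q$.*

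**Elementary properties.** Write $M(T)$ for the moment attached to a set $T$ of labelled times. Moments *cluster*, with constants $C$ and $\rho<1$, if they are bounded by $C$ and

$$|M(T)-M(T')M(T'')|\le C\rho^g$$

whenever $T$ is split into an earlier part $T'$ and a later part $T''$ at distance $g$. Profiles converge *tamely* if they converge entrywise under a common bound $C\rho^{\max_rg_r}$. The size of a profile is measured by the subadditive quantity

$$[\![D]\!]=\sum_{s=2}^p\sum_{a,g}|D_s(a;g)|^{1/s}.$$

By dominated convergence, $K^n\to K$ tamely implies $[\![K^n-K]\!]\to0$. Finally, let $\mathcal A$ be the class of finite sums of products $\prod_rf_r(g_r)$ in which each factor is stable or constant.

**Lemma 1.** *(i) Moments cluster at rate $\rho$ if and only if the cumulants are $O(\rho^{\max_rg_r})$, with constants that control each other.*

*(ii) A profile is rational if and only if its moments lie in $\mathcal A$ and cluster.*

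*(iii) The profile of a model is rational.*

*Proof.* (i) A cumulant is a polynomial in the moments of subsets of $T$. It vanishes when each of these is replaced by its factorization across a given split. The replacement changes each moment by at most $C\rho^g$, which gives the bound. Conversely, $M(T)-M(T')M(T'')$ is the sum of the products of cumulants over partitions having a block that meets both parts. Such a block has a lag at least $g$.

(ii) The class $\mathcal A$ is closed under products. It is also closed under replacing a lag by a sum of lags, because $B^{g+g'-1}=B^gB^{g'-1}$. So the moments lie in $\mathcal A$ exactly when the cumulants do. Let $L_r$ denote the limit $g_r\to\infty$, which retains the terms whose $r$th factor is constant. Clustering gives $L_rK_s=0$. Hence $K_s=\prod_r(I-L_r)K_s$, in which only products of stable sequences remain. The converse follows from (i).

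(iii) With $N_a=\int\varphi_a\,dR$, Eq. (1) gives, as in [1],

$$M_s(a;g)=\pi N_{a_1}\mathcal E^{g_1-1}N_{a_2}\cdots\mathcal E^{g_{s-1}-1}N_{a_s}\mathbf 1 .$$

Moreover $\mathcal E^{g-1}=\mathbf 1\pi+(\mathcal E-\mathbf 1\pi)^{g-1}(I-\mathbf 1\pi)$, and $\mathcal E-\mathbf 1\pi$ has spectral radius less than $1$. The moments therefore lie in $\mathcal A$ and cluster. ∎

For a real series, let $\mathcal C$ be the array of ordinary joint cumulants at $2\le s\le p$ distinct times, each sample being repeated at most $q$ times. The proofs of (i) and (ii) use neither centering nor the absence of repetitions. They thus relate both $\mathcal C$ and the profile for $x,\dots,x^q$ to the same raw moments. Consequently, **for a fixed marginal, rationality and tame convergence pass from either array to the other.**

## 3. Synthesis: Corrected Hidden Markov Chain

The construction has three ingredients: a finite chain with arbitrary rational cumulants, a way to add these cumulants to a model without changing its marginal, and an approximate model to be corrected. For a filter, $\|\cdot\|_1$ denotes the $\ell^1$ norm of its impulse response.

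**A finite chain with prescribed cumulants.** First, Gaussian linear filters are imitated with finitely many states. The device comes from dithered quantization [11] and from moment-matching discretizations of Markov processes [12, 13].

**Lemma 2.** *There is $b=b(p)\ge1$ with the following property. Let $Q(z)=1-\sum_{j=1}^n\alpha_jz^j$ have no zero in the closed unit disc. Then there is a sequence $e_t$, with $|e_t|\le b$, whose joint moments of total degree at most $p$ are those of i.i.d. $\mathcal N(0,1)$ variables. For every polynomial $P$, the filtered sequence $(P/Q)e$ is a function of a finite window of one stationary primitive finite chain.*

*Proof.* The Gauss–Hermite rule with nodes $x_0,\dots,x_p$ has positive weights and reproduces the Gaussian moments of orders $0,\dots,p$. Put $b=1+\max_i|x_i|$.

For small $\delta$ and any real $u$, move each node to the nearest point of $\delta\mathbb Z-u$, and spread a small additional mass over the points of this lattice in $[-1,1]$. Then solve the Vandermonde system for the weights of the moved nodes. By continuity they remain positive, uniformly in $u$. This gives a law $\nu_u$ on $(\delta\mathbb Z-u)\cap[-b,b]$ that has the first $p$ Gaussian moments and charges every lattice point in $[-1,1]$.

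Take $\delta$ so small that also $\delta\|1/Q\|_1\|Q\|_1\le1$. Starting from zero, iterate

$$u_t=\sum_j\alpha_jy_{t-j},\qquad e_t\sim\nu_{u_t},\qquad y_t=u_t+e_t. \tag{3}$$

Then $y_t\in\delta\mathbb Z$ and $|y_t|\le b\|1/Q\|_1$. The state $(y_{t-n+1},\dots,y_t)$ thus has finitely many reachable values.

From any of them, choose $|e_t|\le\delta/2$ repeatedly. By stability, the last $n$ values eventually satisfy $|y|\le\delta\|1/Q\|_1$. From then on $|u_t|\le1$, so $y_t=0$ can be chosen $n$ times in succession. The zero state is therefore reachable from everywhere, and it has a loop. The chain is primitive.

In the stationary regime, the first $p$ moments of $e_t$ given the past are Gaussian. Conditioning successively on the latest time gives the joint moments. Finally $e=Qy$ with $y$ bounded, so $(P/Q)e=Py$. ∎

**Lemma 3.** *For every rational profile $D$, there is a centered $\mathbb R^m$-valued function $\xi_t$ of a stationary primitive finite chain such that, at distinct times and for $2\le s\le p$,*

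$$\operatorname{cum}(\xi_{t_1,a_1},\dots,\xi_{t_s,a_s})=D_s(a;g),\qquad\text{and}\qquad\sum_a|\xi_{t,a}|\le5pb^2[\![D]\!].$$

*Proof.* **One lag.** Let $f$ be stable with $\|f\|_1=1/2$, and set $f(g)=0$ for $g\le0$. On the unit circle, $1-|\hat f|^2$ is rational and positive. It therefore equals $|h|^2$, where $h$ is its rational outer spectral factor:

$$h(z)=\exp\Big(\ell_0/2+\sum_{k\ge1}\ell_kz^k\Big).$$

Here the $\ell_k=\ell_{-k}$ are the Fourier coefficients of $\log(1-|\hat f|^2)$. The series of the logarithm gives $\sum_{k\in\mathbb Z}|\ell_k|\le\log(4/3)$, so $\|h\|_1\le2/\sqrt3$.

Take independent sequences $e,e'$ from Lemma 2, for the denominators of $\hat f$ and $h$. Set $w=e$ and $v=\hat fe+he'$. Then $|w_t|\le b$ and $|v_t|\le2b$. Up to degree $p$, the pair has the moments of a centered Gaussian pair with

$$\mathbb Ew_tw_{t'}=\mathbb Ev_tv_{t'}=\mathbb 1_{t=t'},\qquad\mathbb Ew_tv_{t+g}=f(g). \tag{4}$$

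**One product.** Suppose that $D$ has a single nonzero array, $D_s(a;g)=c\prod_rf_r(g_r)$, normalized so that $\|f_r\|_1=1/2$. Take independent pairs $(w^r,v^r)$ for $f_1,\dots,f_{s-1}$, and put

$$\eta^1_t=w^1_t,\qquad\eta^r_t=v^{r-1}_tw^r_t\quad(1<r<s),\qquad\eta^s_t=v^{s-1}_t .$$

Consider a cumulant of $k\le p$ of these variables at distinct times. Each variable contains at most one factor from each pair, so the cumulant may be computed as if the pairs were Gaussian. By the diagram formula [14], it is the sum, over the pairings of all factors that connect the $k$ variables, of the products of covariances.

By (4) and independence, a nonzero pairing can only join the factor $w^r$ of some $\eta^r$ to the factor $v^r$ of a later $\eta^{r+1}$. Every connected component is then a path $\eta^1,\dots,\eta^s$ at increasing times. So the only nonzero cumulant is

$$\operatorname{cum}(\eta^1_{t_1},\dots,\eta^s_{t_s})=\prod_rf_r(g_r).$$

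Let $\mathbf e_a$ be the basis vectors of $\mathbb R^m$. The sequence

$$\xi_t=|c|^{1/s}\Big(\operatorname{sgn}(c)\,\eta^1_t\mathbf e_{a_1}+\sum_{r=2}^s\eta^r_t\mathbf e_{a_r}\Big)$$

realizes $D$. Its amplitude $\sum_a|\xi_{t,a}|$ is at most $2sb^2|c|^{1/s}\le4pb^2\|D_s(a;\cdot)\|_1^{1/s}$.

**General case.** Cumulants add over independent sequences, and amplitudes add at most. Split $D\ne0$ into its restriction to lags at most $G$ and a remainder. The restriction is a finite sum of products of impulses, and requires amplitude at most $4pb^2[\![D]\!]$.

For the remainder, fix a representation of $D$ by products and apply to each of them the identity

$$\prod_rf_r-\prod_rf_r\mathbb 1_{\le G}=\sum_r\Big(\prod_{j<r}f_j\mathbb 1_{\le G}\Big)\,f_r\mathbb 1_{>G}\,\prod_{j>r}f_j .$$

This gives a fixed number of products of stable sequences, whose $\ell^1$ norms tend to $0$ as $G\to\infty$. For large $G$ they require amplitude at most $pb^2[\![D]\!]$. For $D=0$, take $\xi=0$. ∎

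**Correcting a model.** Second, $\xi$ is injected into the entries of a model. If $1,\varphi_1,\dots,\varphi_m$ are linearly independent in $L^1(\mathcal P)$, there are bounded functions $h_a$ with

$$\int h_a\,d\mathcal P=0,\qquad\int h_a\varphi_{a'}\,d\mathcal P=\mathbb 1_{a=a'}. \tag{5}$$

Indeed, if $h\mapsto(\int h\,d\mathcal P,\int h\varphi\,d\mathcal P)$ did not map the bounded functions onto $\mathbb R^{m+1}$, a nontrivial combination of $1$ and the features would vanish $\mathcal P$-almost everywhere.

**Lemma 4.** *Consider a regular model with profile $K$, whose entries admit functions (5) bounded by $H$. Let $D$ be rational with $[\![D]\!]\le1/(10pb^2H)$. Then $K+D$ is the profile of a regular model with the same marginal. Each new entry is at least half of an old one.*

*Proof.* Run the chain of Lemma 3 independently of $\Gamma$. When $(\Gamma_{t-1},\Gamma_t)=(i,j)$, draw $X_t$ from

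$$\Big(1+\sum_a\xi_{t,a}h^{ij}_a\Big)\mathcal P_{ij}. \tag{6}$$

The factor lies in $[1/2,3/2]$, so (6) is a probability law equivalent to $\mathcal P_{ij}$. Since $\xi_t$ is centered and independent of $\Gamma$, the marginal is unchanged.

Given both chains, the samples are independent and $\varphi(X_t)$ has mean $\bar\varphi_t+\xi_t$, where $\bar\varphi_t=\int\varphi\,d\mathcal P_{\Gamma_{t-1}\Gamma_t}$. At distinct times, $\varphi(X)$ thus has the moments, and hence the cumulants, of $\bar\varphi+\xi$. The two summands are independent and have cumulants $K$ and $D$. ∎

Let $H_\mu$ bound a choice of functions (5) for $\mu$ itself. If $\mathcal P\ge c\mu$, multiplying these functions by $d\mu/d\mathcal P$ shows that

$$H=H_\mu/c \tag{7}$$

is admissible for $\mathcal P$. This bound does not depend on the number of states.

**An approximate model.** Third, an arbitrary series is approximated by cutting it into independent blocks and quantizing it, the latter as in [9]. Linear independence of the features is not needed here.

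**Lemma 5.** *Let $Z$ be stationary, with marginal $\mu$ and rational profile $K^Z$. There are profiles $K^\varepsilon$, and models with marginal $\mu$ and profiles $K^{\varepsilon,n}$, such that $K^{\varepsilon,n}\to K^\varepsilon$ tamely as $n\to\infty$, and $K^\varepsilon\to K^Z$ tamely as $\varepsilon\to0$.*

*Proof.* Place a *free cut* before each time, independently with probability $\varepsilon$. Fill the resulting blocks with independent copies of $Z$, and let $K^\varepsilon$ be the profile obtained. Given the cuts, a moment is a product over blocks of moments of $Z$. It is uniformly bounded by Hölder's inequality. As $\varepsilon\to0$, a fixed $T$ lies in one block with probability tending to $1$, so the moments converge to those of $Z$.

Split $T$ into $T'$ and $T''$ at distance $g$, and let $F',F''$ be their conditional moments. At most one block meets both parts. By clustering of $Z$, the conditional moment of $T$ is $F'F''+O(\rho^g)$. Moreover $F'$ and $F''$ depend on disjoint sets of cuts, so they are independent. Clustering thus holds uniformly in $\varepsilon$, and Lemma 1(i) gives tame convergence.

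Now fix $\varepsilon$. Choose finite partitions of the sample space whose conditional expectations satisfy $\Pi_n\varphi_a\to\varphi_a$ in $L^p(\mu)$. Add a forced cut whenever a block reaches length $n$. Replace each sample by an independent draw from $\mu$ conditioned on its cell.

The result has marginal $\mu$, and it is a model. Its hidden state is the word, of length at most $n$, formed by the cells visited since the last cut. Among words of positive probability, every word leads to every one-letter word in one step, and every word is reached from its first letter. The chain is therefore primitive.

Given the cuts, its moments are products of moments of $(\Pi_n\varphi)(Z)$, and are bounded uniformly in $n$. A forced cut occurs at a given time with probability at most $(1-\varepsilon)^{n-1}$. Together with Hölder's inequality, this gives entrywise convergence to $K^\varepsilon$.

For clustering, let $\Omega$ be the event that a free cut separates $T'$ from $T''$. It has probability $1-(1-\varepsilon)^g$, and on it the conditional moment of $T$ is $F'F''$. Now $F'$ depends on the free cuts up to time $\max T'$, and $F''\mathbb 1_\Omega$ depends only on later ones. Hence $M(T)=M(T')M(T'')+O((1-\varepsilon)^g)$, uniformly in $n$. ∎

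**Proof of Theorem 1.** The implication (c)$\Rightarrow$(a) is immediate.

(a)$\Rightarrow$(b). The profile is rational by Lemma 1. The rational profile $D_s=(\theta^s-1)K_s$ satisfies $[\![D]\!]\to0$ as $\theta\downarrow1$. Lemma 4 then realizes $K_s+D_s=\theta^sK_s$.

(b)$\Rightarrow$(c). Let $Z$ have profile $(\theta^sK_s)$, and put $\lambda=1/\theta$. Dilute the model of Lemma 5. Its profile becomes $(\lambda^sK_s^{\varepsilon,n})$, and its entries are at least $(1-\lambda)\mu$. The error $D_s=K_s-\lambda^sK^{\varepsilon,n}_s$ is rational, and

$$[\![D]\!]=\lambda[\![K^Z-K^{\varepsilon,n}]\!]\le\frac{1-\lambda}{10pb^2H_\mu} \tag{8}$$

for $\varepsilon$ small and then $n$ large. By (7) and Lemma 4, some model $R$ has marginal $\mu$, profile exactly $K$, and entries at least $(1-\lambda)\mu/2$.

It remains to reach standard form. For a possibly signed matrix $R$, whose total mass $\mathcal E$ satisfies $\pi\mathcal E=\pi$ and $\mathcal E\mathbf 1=\mathbf 1$, define

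$$R^{(\varepsilon)}=(1-\varepsilon)R+\varepsilon\mathbf 1\pi R .$$

Expanding (1) shows that this operation preserves the marginal, and that the profile of $R^{(\varepsilon)}$ depends only on the profile of $R$.

The signed matrix $\tilde R=(R-\varepsilon\mathbf 1\pi R)/(1-\varepsilon)$ satisfies $\tilde R^{(\varepsilon)}=R$ and $\tilde{\mathcal E}-\mathbf 1\pi=(\mathcal E-\mathbf 1\pi)/(1-\varepsilon)$. By the proof of Lemma 1(iii), its profile is rational for small $\varepsilon$ and tends tamely to $K$. For small $\varepsilon$, Lemma 4 therefore realizes this profile by a true model $R_1$, with entries at least $(1-\lambda)\mu/4$.

Then $R_2=R_1^{(\varepsilon)}$ has profile $K$. By its definition and (2), every measure $(R_2)_{ij}$ lies between two positive multiples of $\mu$. Let $\pi$ now be its invariant vector. Choose a probability vector $\pi'=(n_j/d')_j$ close to $\pi$, with positive integers $n_j$, and set $S=I+\mathbf 1(\pi'-\pi)$. The elements of $S^{-1}R_2S$ still lie between positive multiples of $\mu$. Since $S\mathbf 1=\mathbf 1$ and $\pi S=\pi'$, this matrix has invariant vector $\pi'$ and defines the same law (1).

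Finally, split each state $j$ into $n_j$ copies, entered with equal probabilities. The invariant law becomes uniform, so the transition matrix is strictly positive and doubly stochastic. ∎

**Proof of Theorem 2.** For necessity, write $\mathcal P_{ij}=\lambda\mathcal P'_{ij}+(1-\lambda)\mu$ with $\lambda=1-c\in(0,1)$. The model $Z$ with entries $\mathcal P'_{ij}$ has marginal $\mu$, and its dilution is the given model. Its entries have bounded densities by (2). Let $V$ be their span together with the constants, and apply Lemma 1(iii).

For sufficiency, we reduce to a finite alphabet. The case $m=0$ is that of independent samples, so assume $m\ge1$. Put $\tau=\sqrt\lambda$, $\Lambda=\max_a\|\varphi_a\|_\infty$ and $\gamma=\tau m\Lambda/(1-\tau)$. Choose a finite partition whose conditional expectation $\Pi$ satisfies $\|\varphi_a-\Pi\varphi_a\|_\infty\le1/\gamma$ for all $a$. Independently for each $t$, encode $Z_t$ by a letter $Y_t$, to which a law is attached:

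- With probability $\tau$, $Y_t$ is the cell of $Z_t$. The attached law is $\mu$ conditioned on that cell.
- Otherwise $Y_t=(a,\sigma)$, where $a$ is uniform and $\sigma=\pm1$ has mean $\varphi_a(Z_t)/\Lambda$. The attached law is $\big(1+\sigma\gamma(\varphi_a-\Pi\varphi_a)\big)\mu$.

Encoding and then drawing from the attached law applies the kernel

$$\tau\Pi(z,dx)+(1-\tau)\mu(dx)+\tau\sum_a\varphi_a(z)\,(\varphi_a-\Pi\varphi_a)(x)\,\mu(dx).$$

By orthonormality, this kernel sends $\mu$ to $\mu$ and $\varphi_a\mu$ to $\tau\varphi_a\mu$. It therefore acts on the $p$-sample laws of $Z$ exactly as dilution by $\tau$.

Given $Z$, a centered indicator of $Y_t$ has as its mean a bounded centered function of $Z_t$. The joint densities lie in $V^{\otimes s}$, so in moments at distinct times this function may be replaced by its orthogonal projection on $V$. The cumulants of $Y$ are thus linear combinations of those of $Z$, and are rational.

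Theorem 1 gives a model in standard form with the $p$-sample laws of $Y^{[\tau]}$. Replace its letters by draws from the attached laws. The result is in standard form and has the $p$-sample laws of $Z^{[\tau^2]}=Z^{[\lambda]}$. ∎

**Proof of Theorem 3.** Let $U'$ be the model given by Lemma 5 for $U$. Let $D$ be the profile formally determined by the marginal of $W$ and the array $\mathcal C(U)-\mathcal C(U')$. By the remark after Lemma 1, $D$ is rational. By the same remark, it converges tamely as $n\to\infty$, and its limit tends tamely to $0$ as $\varepsilon\to0$. So $[\![D]\!]$ can be made arbitrarily small.

The series $W$ is a one-state model, regular because its support is infinite. Lemma 4 gives a model $W'$ with the marginal of $W$ and with $\mathcal C(W')=\mathcal C(U)-\mathcal C(U')$. Take it independent of $U'$. Then $U'+W'$ is a model, with the product chain and convolved entries. It has the marginal of $X$, and

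$$\mathcal C(U'+W')=\mathcal C(U)=\mathcal C(X).$$

Its entries have infinite support, so it is regular, and Theorem 1 puts it in standard form.

Lastly, let $U$ be a causal ARMA series, with impulse response $\psi_j=u^TB^jv$ and innovation cumulants $\chi_k$. With $k_r\ge1$ repetitions at time $t_r$, its cumulant is

$$\chi_{k_1+\dots+k_s}\sum_{j\ge0}\prod_{r=1}^s\big(u^TB^jB^{g_1}\cdots B^{g_{r-1}}v\big)^{k_r}.$$

Expanding the matrix products gives a finite sum of products of stable sequences, in which every lag occurs. Hence $\mathcal C(U)$, and so the profile of $U$, is rational. ∎

**Algorithm.** Standard form is not needed for simulation. Given the laws of $Z$ on finite windows, the procedure behind Theorem 1 reads:

Step 1: Design. Choose $\varepsilon$ and $n$ satisfying (8), and build the corrector of Lemma 3. Draw all chains from their invariant laws.

Step 2: Iteration on $t$:

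i) advance the word chain of Lemma 5;

ii) advance the recursions (3) and form $\xi_t$;

iii) draw $X_t$ from (6), applied to the diluted entry.

The cost per sample does not depend on the length of the series.

## 4. Illustrations

**Independent control of each order.** Apply Lemma 4 to the i.i.d. model. For any marginal, *every* rational profile with $[\![K]\!]\le1/(10pb^2H_\mu)$ is attained.

For instance, take the mixture of two centered Gaussian laws used in [1], any $q$, any $p\ge3$, and $0<\rho<1$. For small $|c|$, there is a model with this marginal such that

$$\mathbb E[X_0X_{g_1}X_{g_1+g_2}]=c\,g_1\rho^{g_1+g_2}\cos g_2\qquad(g_1,g_2\ge1),$$

while every other entry of the profile is exactly zero. The factor $g_1$ is beyond the reach of the circulant matrices of [1], which are diagonalizable.

**Binary series.** Let $U$ be a centered causal ARMA series with bounded i.i.d. innovations and $\|U_0\|_\infty<1$. Given $U$, draw independent signs $X_t=\pm1$ with means $U_t$. The profile of $X$ is that of $U$ for the feature $x$, so it is rational. Replacing $U$ by $\theta U$ amplifies it. For every $p$, all joint distributions of $p$ samples of $X$ are therefore exactly those of a model.

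**Gaussian marginal.** Here the criterion is fully explicit. Write $S(\omega)=\sum_g\mathbb E[X_0X_g]e^{-i\omega g}$.

**Corollary.** *A covariance with unit variance is that of a model with marginal $\mathcal N(0,1)$ if and only if it has a rational, strictly positive spectral density $S$. In that case, for every $p$, the model can be chosen with all joint cumulants of orders $3,\dots,p$ identically zero. Any model with this marginal and covariance has $d\ge(\min S)^{-1/4}$.*

*Proof.* For a model, $S$ is rational by Lemma 1. The residual $X_t-\mathbb E[X_t\mid\Gamma]$ is white and uncorrelated with the sequence of conditional means, so its variance is a lower bound for $S$. The conditional mean takes at most $d^2$ values. The Gaussian distortion–rate bound $\sigma^2\ge e^{-2r}$, at rate $r=\log d^2$ [15], then gives $S\ge d^{-4}$.

Conversely, let $0<\sigma^2<\min S$. The Gaussian series with density $S$ is the sum of a causal ARMA series with density $S-\sigma^2$ and an independent white noise. Apply Theorem 3 with $q=p$. ∎

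**The order must be finite.** Take a Gaussian AR(1) series with coefficient $0<\rho<1$. Consider the product of two groups of $k$ consecutive samples, at distance $g$. By Wick's formula, its expectation is a polynomial in $\rho^g$ with leading term $k!\,\rho^{k(k-1)}\rho^{kg}$.

In a model, this expectation has the form $u^T\mathcal E^{g-1}v$. Matching order $p$ therefore forces $1,\rho,\dots,\rho^{\lfloor p/2\rfloor}$ to be eigenvalues of $\mathcal E$. Hence $d\ge\lfloor p/2\rfloor+1$, and no single model matches all orders.

**The margin is needed.** The Corollary already excludes Gaussian targets with a spectral zero. On a finite alphabet, one might hope that non-regular models attain all feasible rational targets. They do not.

Using the laws $\nu_u$ of Lemma 2, start from $e_{-1}=e_0=0$ and iterate

$$u_t=-2\cos(1)\,e_{t-1}+e_{t-2},\qquad e_t\sim\nu_{u_t},\qquad Z_t=e_t+u_t .$$

The $e_t$, $t\ge1$, are centered and orthonormal, and $Z_t$ lies in the finite set $\delta\mathbb Z\cap[-4b,4b]$. Any limit point of the time-averaged laws of $Z$ is a stationary series on this set, with spectral density $|1-2\cos(1)e^{i\omega}+e^{2i\omega}|^2$. Its covariance has finite support, so its profile for $p=2$ and the feature $x$ is rational.

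Suppose that a model $X$ with values in $\delta\mathbb Z$ had this covariance. We argue as for codes with spectral nulls [16]. Let $\zeta=e^{i}$. Since $1-2\cos(1)\zeta+\zeta^2=0$, the variance of $\sum_{t=1}^N\zeta^tX_t$ stays bounded as $N\to\infty$.

Given $\Gamma_0,\Gamma_\ell,\Gamma_{2\ell},\dots$, successive blocks of length $\ell$ are independent. For $N$ a multiple of $\ell$, this variance is therefore at least

$$\frac N\ell\;\mathbb E\operatorname{Var}\Big(\sum_{t=1}^\ell\zeta^tX_t\;\Big|\;\Gamma_0,\Gamma_\ell\Big).$$

So $\sum_{t=1}^\ell\zeta^tX_t$ is almost surely a function of $(\Gamma_0,\Gamma_\ell)$. By Lindemann's theorem $\zeta$ is transcendental, so this sum determines $(X_1,\dots,X_\ell)$. That vector then takes at most $d^2$ values, and its covariance matrix has rank at most $d^2$. But the spectral density is positive almost everywhere, so the rank is $\ell$. Taking $\ell>d^2$ gives a contradiction.

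## 5. Conclusion and Perspectives

The statistics of $p$ samples attained by regular matrix product models have been characterized. They are the rational ones that remain feasible after a slight amplification. The match is exact at all lags, the marginal is preserved, and the model can be taken in the doubly stochastic class of [2]. Entire joint distributions and ARMA series in noise are covered as well.

Three questions remain. The construction makes no attempt to keep $d$ small, and only lower bounds on $d$ are given here. Condition (b) reduces the design problem to feasibility by an arbitrary stationary series, a classical moment problem (cf. e.g. [17]) that is settled here only in cases such as those of Section 4. Finally, periodic or reducible structure matrices, and non-regular models, call for a separate analysis.
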